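# Limits of Tree-Free Multi-hop Broadcast Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dynamic broadcast algorithms that forward packets without spanning trees and without coding, and we show that the main proposals of this kind fail on general topologies. Our main result concerns every work-conserving policy that treats two packets alike when they are held by the same nodes within $h$ hops of the transmitting edge. This class includes random useful forwarding, which is known to be throughput-optimal, and local rarest-first. At any fixed positive fraction of capacity, there are $n$-node networks on which every such policy has mean backlog $\exp(\Omega(n/(h+1)))$, although tree routing has polynomial backlog. We then disprove the conjecture of Sinha, Paschos and Modiano that their multi-class max-weight heuristic is throughput-optimal when it has enough classes. On one fixed network it fails for every number $k\ge2$ of classes. Finally, we show that the most-deprived-neighbor policy, which is optimal on complete node-capacitated graphs, is not optimal on general ones. In the last two results the throughput falls, with positive probability, to an $O(1/n)$ fraction of capacity.

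## 1. Introduction

In the broadcast problem, a stream of packets arriving at a source must be copied to every node of a network. The largest sustainable rate is the *broadcast capacity*. By Edmonds' theorem [2], it can be attained by routing along edge-disjoint spanning trees. Trees are global objects and must be rebuilt when the network changes. A long-standing goal is therefore an analogue of back-pressure routing [3]: a rule that picks a packet for each link from the current buffer contents, attains capacity on every topology, and does so at reasonable cost.

Massoulié, Twigg, Gkantsidis and Rodriguez [4, 5] proved that forwarding a *random useful* packet is throughput-optimal in all edge-capacitated networks. Towsley and Twigg [6] extended this to wireless networks, given a scheduling oracle. These are stability theorems, and they leave open whether the delay is polynomial in the network size. For node capacities, [4, 5] proved that sending a random useful packet to the *most deprived* neighbor is optimal on complete graphs. General graphs were left open.

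Sinha, Paschos and Modiano [1] gave an optimal max-weight policy with a counter for every reachable set of nodes. They also proposed a heuristic with only $k$ in-order packet classes, and conjectured that it is optimal for large $k$, even for $k$ polynomial in $n$. Other efficient optimal policies require an acyclic topology [7, 9], compute a spanning tree for each packet [8], or use coding [10]. Coding was compared with local rarest-first forwarding [11] by simulation in [12]. For centralized schedules on undirected graphs, coding improves the completion time by at most a factor $O(\log n)$ [13].

Our contributions are as follows.

1. We prove a trade-off between throughput and backlog for a broad class of local policies (Theorem 1). It forces exponential backlog at every fixed load, however small. To our knowledge, no super-polynomial bound was known even for random useful forwarding. The same trade-off shows that these policies can be slower than tree routing by a factor $\Omega(n^{1/3}/\log n)$ on a file of polynomial size.
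2. We disprove the conjecture of [1], for all numbers of classes at once (Theorem 2).
3. We answer the question left open in [4, 5] in the negative, already for acyclic graphs (Theorem 3).

The last two results follow the tradition of queueing networks that are unstable below capacity [14]. They are unrelated to the missing-piece syndrome [15], which is driven by peers joining and leaving.

Section 2 describes the model. Sections 3, 4 and 5 present the three results, and Section 6 concludes. The longer proofs are in the Appendix.

## 2. System Model

### 2.1 Network Model

The network is a directed graph $\mathcal G(V,E)$ with $n$ nodes, $m$ edges and source $r$. Parallel edges are allowed, and a *link of capacity $c$* means $c$ parallel edges. Let $P_v(t)$ be the set of packets held by node $v$ at time $t$. A packet is *useful* on the edge $(u,v)$ if it lies in $P_u\setminus P_v$.

Each edge has an independent Poisson clock of rate 1. When its clock rings, the edge may copy one useful packet, instantaneously. Policies may be randomized and may use the whole past, but not the future. Unless stated otherwise, the network starts empty and packets arrive at $r$ as a Poisson process of rate $\lambda$.

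Observed at the rings, this is the mini-slot model of [1]. Each mini-slot activates a uniformly random edge, and the numbers of arrivals are i.i.d. geometric with mean $\lambda/m$. One unit of time contains $m$ mini-slots on average.

### 2.2 Broadcast Capacity and Backlog

Let $D(t)$ be the number of packets held by all nodes at time $t$. The *backlog* $Z(t)$ is the number of packets that have arrived but are not yet held by all nodes.

The broadcast capacity $\lambda^*$ is the minimum number of edges entering a nonempty set $U\subseteq V\setminus\{r\}$. Edmonds' theorem [2] states that there are $\lambda^*$ edge-disjoint spanning trees directed away from $r$. A policy is *throughput-optimal* if $D(t)/t\to\lambda$ in probability for every $\lambda<\lambda^*$. We call $\rho=\lambda/\lambda^*$ the *load*.

The following standard bounds are our benchmark.

**Lemma 1 (Tree Routing).** *Routing along $\lambda^*$ edge-disjoint spanning trees achieves the following.*

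*(a) At load $\rho<1$, $\mathbb EZ(t)\le\lambda^*n^2/(1-\rho)$ for all $t$.*

*(b) A file of $K$ packets is broadcast in time $O(K/\lambda^*+n+\log\lambda^*)$ with probability at least $3/4$.*

*Proof.* Serve each edge in FIFO order. The path from $r$ to a given node in a given tree is then a series of fewer than $n$ exponential servers.

For (a), assign packets to trees uniformly at random. Started empty, each path holds on average no more than its stationary mean, which is at most $n\rho/(1-\rho)$. Sum over nodes and trees.

For (b), split the file evenly and put $s=\lceil K/\lambda^*\rceil+n$. The finishing time of a path is the maximum of at most $2^s$ sums, each of at most $s$ independent unit exponentials. A Chernoff bound and a union bound over these sums and the $\lambda^*n$ paths give the claim. ∎

## 3. An Exponential Lower Bound for Local Policies

### 3.1 Definitions and Notations

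For an edge $e$, let $\mathcal N_h(e)$ be the set of nodes within $h$ hops of an endpoint of $e$, ignoring directions. Two packets *look alike at $e$* if they are held by the same nodes of $\mathcal N_h(e)$. Let $\pi_e(p,t)$ be the probability, given the past, that $e$ sends packet $p$ if it rings at time $t$.

**Definition 1 (Local Policy).** *A policy is $(h,W)$-local if there are weights $\omega_p(t)\in[1,W]$, determined by the past and common to all edges, such that*
$$\frac{\pi_e(p,t)}{\omega_p(t)}=\frac{\pi_e(q,t)}{\omega_q(t)}$$
*whenever $p$ and $q$ are useful on $e$ and look alike at $e$.*

**Definition 2 (Work Conservation).** *A policy is work-conserving if a ringing edge transmits whenever it has a useful packet.*

Let $\Pi_{h,W}$ be the class of work-conserving $(h,W)$-local policies. For $h=0$, we also include in $\Pi_{0,W}$ the $(0,W)$-local policies that are not work-conserving.

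Definition 1 only constrains how look-alike packets are treated. The policy may otherwise use the full topology, the full state and the full history. Some examples follow.

- Random useful forwarding is in $\Pi_{0,1}$. It stays there if an arbitrary scheduler decides which rings are used.
- Local rarest-first with random tie-breaking is in $\Pi_{1,1}$. Any work-conserving rule that scores packets by their holders within $h$ hops, and breaks ties uniformly, is in $\Pi_{h,1}$.
- Choosing a useful packet with probability proportional to (number of copies in the whole network)$^{-a}$, for $a\ge 0$, gives a policy in $\Pi_{0,n^a}$.

### 3.2 The Network $\mathcal G_{h,M,d}$

Fix integers $h\ge0$ and $M,d\ge1$. Call a link *thick* if it has capacity $C=(h+1)M^2$.

The network has *hubs* $u_0,\dots,u_d$, and a link of capacity $M$ from $r$ to $u_0$. A *backbone* of thick links runs $u_d\to z_d\to z_{d-1}\to\dots\to z_1$. For each *stage* $i\in\{1,\dots,d\}$ and each $j\in\{1,\dots,M\}$, add the following, using new interior nodes for every path:

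- a *feeder* path of $h$ thick links from $u_{i-1}$ to a node $s_{ij}$ (if $h=0$, then $s_{ij}=u_{i-1}$);
- a single edge $g_{ij}=(s_{ij},v_{ij})$, called a *gate*, to a new node $v_{ij}$;
- a *drain* path of $h+1$ thick links from $v_{ij}$ to $u_i$;
- a *return* path of $h+1$ thick links from $z_i$ to $v_{ij}$.

The number of nodes is
$$n=2+d\big(M(3h+1)+2\big)\le5(h+1)Md,$$
and each node has at most $2M+2$ neighbors.

The capacity is $\lambda^*=M$. Indeed, only $M$ edges leave $r$. Conversely, for each $j$, take the gates $g_{1j},\dots,g_{dj}$ together with the $j$th edge of every non-gate link. These $M$ subgraphs are edge-disjoint, and each reaches all nodes from $r$.

A packet needs to cross only one gate per stage. However, it remains useful on the other gates of that stage until it comes back along the return paths. No gate can distinguish it from a packet that has yet to cross. To keep the waste small, the packets waiting at each stage must be a constant fraction of all those further along. This requirement compounds over the $d$ stages.

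### 3.3 Relationship between Throughput and Backlog

**Theorem 1 (Throughput–Backlog Trade-off).** *On $\mathcal G_{h,M,d}$, for every policy in $\Pi_{h,W}$, every arrival process and every $T>0$,*
$$\frac{\mathbb ED(T)}{\lambda^*T}\ \le\ \frac3{\sqrt M}+\frac1d\left(1+\frac1T\int_0^T\mathbb E\ln\big(1+WZ(t)\big)\,dt\right).\tag{1}$$

*Proof.* See Appendix A.1. ∎

**Corollary 1 (Exponential Backlog).** *For every $\rho\in(0,1)$ and $h\ge0$, there are arbitrarily large networks, with $O(\rho^{-2})$ neighbors per node, on which every policy in $\Pi_{h,W}$ at load $\rho$ satisfies*
$$\limsup_{t\to\infty}\mathbb EZ(t)\ \ge\ \frac1W\left[\exp\left(\frac{\rho^3n}{370(h+1)}-1\right)-1\right].$$

*Proof.* Take $M=\lceil36/\rho^2\rceil\le37/\rho^2$ and any $d$. Suppose that $\limsup_t\mathbb EZ(t)=b<\infty$. Then $\mathbb ED(T)/T\to\rho\lambda^*$. By (1) and Jensen's inequality,
$$\rho\le\frac\rho2+\frac{1+\ln(1+Wb)}d.$$
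Hence $1+Wb\ge e^{\rho d/2-1}$. Finally, $d\ge n\rho^2/(185(h+1))$. ∎

By Little's law, the same bound divided by $\lambda$ applies to the stationary mean delay. Tree routing has polynomial backlog on these networks, by Lemma 1(a). Thus, for polynomial $W$, a policy in $\Pi_{h,W}$ can guarantee polynomial backlog at a fixed load only if $h=\Omega(n/\log n)$.

**Corollary 2 (File Broadcast).** *On $\mathcal G_{h,d^2,d}$, under any policy in $\Pi_{h,W}$, the median time to broadcast $K$ packets initially held by $r$ is at least*
$$\frac K{\lambda^*}\cdot\frac d{8+2\ln(1+WK)},\qquad\text{where } d\ge\left(\frac n{5(h+1)}\right)^{1/3}.$$

*Proof.* Here $Z(t)\le K$, so (1) gives $\mathbb ED(T)\le\lambda^*T\,(4+\ln(1+WK))/d$. Apply Markov's inequality to the event $D(T)=K$. ∎

Take $K=n\lambda^*$, with $h$ fixed and $W$ polynomial in $n$. Comparing with Lemma 1(b), every such policy is slower than tree routing by a factor $\Omega(n^{1/3}/\log n)$.

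## 4. The Multi-Class Heuristic

Theorem 1 does not apply to policies that attach labels to packets and rank them using global state. The heuristic of [1] does both. We show that it fails for a different reason.

### 4.1 The Policy $\pi_k^H$

For $F\subsetneq V$, let $Q_F$ be the number of packets held by exactly the nodes of $F$, and put $Q_V=0$. The policy operates as follows.

1. Each arriving packet joins one of $k$ classes, uniformly at random.
2. When the edge $(u,v)$ rings, each class *nominates* its oldest packet missing at $v$, provided that $u$ holds it.
3. A nominee held by exactly $F$ has weight $Q_F-Q_{F\cup\{v\}}$.
4. A nominee of largest weight is sent if that weight is positive. Otherwise the edge idles.

The description in [1] does not specify how ties are broken. We break them uniformly at random among the tied classes.

### 4.2 A Counterexample for Every Number of Classes

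Fix $M\ge5$. Besides $r$, the network $\mathcal H_M$ has two *sides*
$$U_b=\{v_{b1},\dots,v_{bM},z_b\},\qquad b=1,2.$$
There is one *slow* edge $e_{bj}=(r,v_{bj})$ for each $b$ and $j$. Each $v_{bj}$ is joined to $z_b$, in both directions, by *fast* links of capacity $C\ge M$. The value of $C$ depends only on $M$ and is fixed in the proof.

A nonempty set of non-source nodes either splits a side, and is entered by a fast link, or is a union of sides. Hence $\lambda^*=M$.

**Theorem 2 (Non-Optimality of $\pi_k^H$).** *Consider the network $\mathcal H_M$, which has $2M+3$ nodes and capacity $M$. For every $k\ge2$ and every $\lambda\in[4,M)$, the policy $\pi_k^H$ satisfies*
$$\mathbb P\Big(\limsup_{t\to\infty}D(t)/t\le2\Big)>0.$$

*Proof.* See Appendix A.2. ∎

The network does not depend on $k$. Hence no number of classes, polynomial or otherwise, guarantees any fixed positive fraction of capacity. For $k=1$, non-optimality was already known [7].

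The mechanism is as follows. In-order delivery freezes the order in which a class visits the nodes for as long as that class is backlogged. Half of the classes become frozen in an order that uses all $M$ slow edges of side 1 for every packet. The other half do the same on side 2. Each half then congests the edges that the other half needs last, so neither backlog ever clears.

The probability of entering this trap may be very small, which is consistent with the simulations in [1]. It is, however, the same at every visit to the empty state. So the network almost surely empties only finitely many times.

## 5. Node Capacities

We now let node $u$ have a Poisson clock of rate $c_u$, and allow it to send one packet to one out-neighbor at each ring. The capacity is the supremum of the rates that some policy sustains.

Under the *most-deprived* policy [4, 5], node $u$ picks an out-neighbor $v$ maximizing $|P_u\setminus P_v|$, with ties broken by any rule. It then sends a uniformly random packet of $P_u\setminus P_v$, if there is one. We allow the source to use any rule that transmits whenever it has a useful packet. This covers rules that give priority to fresh packets.

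The network $\mathcal K_M$ has nodes $r,x_1,x_2,y_1,y_2,z$ and two sets $A$ and $B$ of $M$ leaves each.

| Node | Capacity | Out-neighbors |
|---|---|---|
| $r$ | $3$ | $x_1,\ x_2$ |
| $x_b$ ($b=1,2$) | $1$ | $y_b$ and all of $A$ |
| $y_1$ | $1$ | $z$ and all of $B$ |
| $y_2$ | $M$ | all of $B$ |
| $z$ | $M$ | all of $A$ |

Its capacity is 1. The node $y_1$ receives only from $x_1$, so no higher rate is possible. Every rate below 1 is sustained by the tree in which $z$ serves $A$ and $y_2$ serves $B$.

**Theorem 3 (Non-Optimality of the Most-Deprived Policy).** *Consider the acyclic network $\mathcal K_M$, which has $2M+6$ nodes and capacity 1. For every $\lambda\in(30/M,1)$, the most-deprived policy satisfies*
$$\mathbb P\Big(\limsup_{t\to\infty}D(t)/t\le6/M\Big)>0.$$

*Proof.* See Appendix A.3. ∎

The leaves force $y_1$ and $y_2$ to hold almost the same packets. Independent random choices from a large pool make that impossible unless both hold very few.

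The theorem remains true if every edge is made two-way and the leaves have zero upload capacity, because the added edges are then never used.

## 6. Conclusion and Future Work

We have shown that throughput-optimality of a local broadcast rule can hide exponential delay, and that two proposed routes to simple optimal policies do not work on general graphs. A wired policy with polynomial backlog on all networks must leave the class $\Pi_{h,W}$ for small $h$ and polynomial $W$. It can do so by using labels, distant state, strongly unequal priorities, deliberate idling or coding.

Several questions remain. We do not know whether idling alone suffices when $h\ge1$. Theorem 2 uses parallel edges and uniform tie-breaking, and we have not treated simple graphs or all tie-breaking rules. Theorems 2 and 3 give collapse with positive probability, and it is natural to ask whether collapse is almost sure.

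## Appendix

### A.1 Proof of Theorem 1

The *level* $\ell(p)$ of a packet is the first stage at which no gate has carried it, or $d+1$ if there is no such stage. A packet of level $\ell\le d$ has not reached $u_\ell$. It is therefore absent from the backbone and from the interiors of the return paths. In particular, $v_{ij}$ holds such a packet exactly when $g_{ij}$ has carried it.

An *advance* is a transmission of a level-$i$ packet across a gate of stage $i$. Every delivered packet has made $d$ advances, so
$$d\cdot D(T)\le\text{number of advances in }[0,T].\tag{2}$$
We split the advances into three kinds.

#### Part I: Advances at Unprimed Gates

Call $g_{ij}$ *primed* if $s_{ij}$ holds every packet held by $u_{i-1}$. For $h=0$, all gates are always primed.

Let $h\ge1$. When $g_{ij}$ is unprimed, one of its $h$ feeder links has a useful packet. By work conservation, that link is then transmitting at rate $C$.

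A feeder link carries each packet at most once, and it carries only packets that have reached $u_{i-1}$. Such a packet has crossed one of the $M$ gates of stage $i-1$, or one of the $M$ edges out of $r$ if $i=1$. So the link makes at most $MT$ transmissions in expectation by time $T$.

The expected time for which $g_{ij}$ is unprimed is therefore at most $hMT/C\le T/M$. Summing over the $Md$ gates, the expected number of advances at unprimed gates is at most
$$dT.\tag{3}$$

#### Part II: Advances by Heavily Duplicated Packets

Let $\kappa_i(p,t)$ be the fraction of the gates of stage $i$ that have carried $p$ by time $t$. Put $\delta=M^{-1/2}$. A packet of level $\ell\le d$ is *thin* at time $t$ if
$$\sum_{i=a}^{\ell}\kappa_i(p,t)\le\delta(\ell-a+1)\qquad\text{for all }1\le a\le\ell.\tag{4}$$

We use the covering argument of the one-sided Hardy–Littlewood maximal inequality. Fix $p$, and call a stage $\ell$ *bad* if $p$ advanced there by time $T$ while not thin. Since $\kappa_i(p,t)$ is nondecreasing in $t$, each bad $\ell$ is the right end of an interval $[a,\ell]$ on which the average of $\kappa_i(p,T)$ exceeds $\delta$.

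Select the interval of the largest bad stage, discard the bad stages that it covers, and repeat. The selected intervals are disjoint and cover all bad stages. Hence $p$ has at most $\delta^{-1}\sum_i\kappa_i(p,T)$ bad stages.

Now $M\sum_p\sum_i\kappa_i(p,T)$ is the number of gate transmissions, whose mean is at most $MdT$. So the expected number of advances by packets that are not thin is at most
$$dT/\delta=dT\sqrt M.\tag{5}$$

#### Part III: Advances by Thin Packets at Primed Gates

Fix a time $t$ and condition on the past. Define:

- $N_i$, the total weight $\sum\omega_p$ of the thin packets of level $i$;
- $B_i=N_i+\dots+N_d$, with $B_{d+1}=0$;
- $H_{ij}$, the total weight of the thin packets held by $v_{ij}$.

The packets counted in $H_{ij}$ have level greater than $i$, so $H_{ij}\le B_{i+1}$. Let $i^*$ be the largest index with $B_{i^*}>0$. If there is none, no advance of this kind is possible at time $t$.

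The set $\mathcal N_h(g_{ij})$ consists of the feeder path, the node $v_{ij}$, and the interior nodes of its drain and return paths. A packet of level at most $d$ that is useful on $g_{ij}$ is held by the whole feeder path and by none of the other nodes listed. Thus *all such packets look alike at $g_{ij}$*, and they are sent with probabilities proportional to their weights.

Suppose that $g_{ij}$ is primed. Every thin packet of level greater than $i$ is held by $u_{i-1}$, and hence by $s_{ij}$. Those not held by $v_{ij}$ are useful, and their total weight is $B_{i+1}-H_{ij}$. Let $N'\le N_i$ be the total weight of the useful thin packets of level $i$. If $N'>0$, the probability that a ring of $g_{ij}$ advances a thin packet is at most
$$\frac{N'}{N'+B_{i+1}-H_{ij}}\le\frac{N_i}{B_i-H_{ij}}\le\frac{N_i+H_{ij}}{B_i}.$$
The last step adds $H_{ij}$ to both the numerator and the denominator of a fraction that is at most 1. If $N'=0$, the probability is zero.

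We have $\sum_jH_{ij}=M\sum_{p\text{ thin}}\omega_p\kappa_i(p,t)$. So the total rate of these advances is at most
$$M\sum_{i\le i^*}\frac{N_i}{B_i}\ +\ M\sum_{p\text{ thin}}\omega_p\sum_{i\le\ell(p)}\frac{\kappa_i(p,t)}{B_i}.\tag{6}$$

For the first sum, note that $N_i/B_i=1-B_{i+1}/B_i\le\ln(B_i/B_{i+1})$ when $i<i^*$. The term $i=i^*$ equals 1. Since $B_{i^*}\ge1$ and $B_1\le WZ(t)$,
$$\sum_{i\le i^*}\frac{N_i}{B_i}\le1+\ln\big(1+WZ(t)\big).$$

For the second sum, put $\beta_1=1/B_1$, and $\beta_a=1/B_a-1/B_{a-1}\ge0$ for $1<a\le i^*$. For a thin packet of level $\ell$, condition (4) gives
$$\sum_{i\le\ell}\frac{\kappa_i}{B_i}=\sum_{a\le\ell}\beta_a\sum_{i=a}^\ell\kappa_i\ \le\ \delta\sum_{a\le\ell}\beta_a(\ell-a+1)=\delta\sum_{i\le\ell}\frac1{B_i}.$$
Moreover,
$$\sum_{p\text{ thin}}\omega_p\sum_{i\le\ell(p)}\frac1{B_i}=\sum_{i\le i^*}\frac{B_i}{B_i}\le d.$$
Hence (6) is at most
$$M\big(1+\ln(1+WZ(t))\big)+d\sqrt M.\tag{7}$$

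Integrate (7) over $[0,T]$, take expectations, and add (3) and (5). By (2),
$$d\,\mathbb ED(T)\le dT\big(1+2\sqrt M\big)+M\int_0^T\Big(1+\mathbb E\ln\big(1+WZ(t)\big)\Big)\,dt.$$
Dividing by $dMT$ gives (1). ∎

### A.2 Proof of Theorem 2

This proof and the next start the network from a state of size proportional to a parameter $t_0$. A process $\xi$, depending on $t_0$, is *negligible* if
$$\sup_{t\ge0}\frac{|\xi(t)|}{t+t_0}\to0\quad\text{in probability as }t_0\to\infty.$$
All constants below are independent of $t_0$.

**Lemma 2 (Negligible Processes).**

*(a) A martingale $\mathcal M$, in continuous or discrete time, with $\mathbb E\mathcal M(t)^2\le ct$ is negligible. Also, $\mathcal M(t)/t\to0$ almost surely.*

*(b) Let $Y\ge0$ be an integer process with $Y(0)=0$ that changes only at the events of a Poisson process of fixed rate, and by bounded amounts. Suppose that its drift is at most $-c<0$ whenever $Y>0$. Call an event a* reset *if $Y=0$ just after it. Then the number of events between consecutive resets has bounded conditional second moment. The number of events since the last reset is negligible, and so is $Y$.*

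*Proof.* (a) By Doob's inequality, the probability that $|\mathcal M|$ exceeds $\gamma2^{i-1}t_0$ on $[0,2^it_0]$ is at most $4c/(\gamma^22^it_0)$. Sum over $i\ge0$. The almost sure statement follows from the Borel–Cantelli lemma.

(b) By Azuma's inequality, the number $\nu_i$ of events in the $i$th interval between resets has a uniformly exponential conditional tail. Therefore
$$\sum_i\mathbb P\big(\nu_i>\gamma(i+t_0)\big)=O\big(1/(\gamma^2t_0)\big).$$
By (a), with probability tending to 1, the number of events by time $t$ is $O(t+t_0)$ for all $t$. This bounds the index of the current interval and proves the claim. ∎

#### Part I: Locked States

Split the classes into $k_1=\lceil k/2\rceil$ classes of *type 1* and $k_2=\lfloor k/2\rfloor$ classes of *type 2*. Then $k_b\ge k/3$. Write $b'=3-b$.

The *main sets* of type $b$ are
$$F_{b0}=F_0=\{r\},\qquad F_{bj}=\{r,v_{b1},\dots,v_{bj}\}\ \ (1\le j\le M),\qquad F_{b,M+1}=\{r\}\cup U_b.$$
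Its *late sets* are the sets $F$ with $F_{b,M+1}\subsetneq F\subsetneq V$. A packet is *late* if its set of holders is a late set. Write $Q_{bj}$ for $Q_{F_{bj}}$, and $N_F^c$ for the number of class-$c$ packets held by exactly $F$.

A state is *locked* if every undelivered packet lies in a main or late set of its own type, and every class has a packet in each main set of its type. Within a class, older packets have larger holder sets. So in a locked state, a class of type $b$ makes exactly the following nominations.

- *Step $j$*, for $1\le j\le M$: a packet of $F_{b,j-1}$, on the edge $e_{bj}$.
- *Step $M+1$*: a packet of $F_{bM}$, on each fast edge into $z_b$.
- *Late move*: on an edge into $x\in U_{b'}$, its oldest late packet missing at $x$, if there is one and the sender holds it.
- *Exit*: a packet of $F_{b,M+1}$, on the edge $e_{b'j}$, if none of its late packets is missing at $v_{b'j}$.

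While the state is locked, packets leave $F_0$ only through $e_{11}$ and $e_{21}$. It therefore suffices to show that, with positive probability, the state becomes locked and stays locked forever.

Define the *extended process* by always using the four nominations above, and allowing the main counts $N_F^c$ to become zero or negative. It agrees with the true process until a main count reaches zero. We analyze the extended process in Parts II–V.

#### Part II: A Self-Sustaining Direction of Growth

That overloaded max-weight systems grow along a ray is a known phenomenon [16, 17]. We construct the ray needed here and prove convergence to it directly.

For $w>0$ and $1\le j\le M$, put
$$q_j=(M-j+1)w,\qquad f_j=1-\sum_{i<j}q_i,\qquad g=\sum_{j=1}^M(1-f_j).$$
The quantity $f_M-g$ tends to 1 as $w\to0$ and decreases linearly in $w$. Fix the unique $w>0$ with $f_M-g=2w$. It depends only on $M$.

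Then $f_M>0$, so $0<f_j\le1$ for all $j$. Also $(M+1)w\le q_1+q_2<1$. Put $q_{M+1}=w$, and set
$$C=\lceil96M^2(M+1)/w\rceil.$$

Let $\mathbf q$ be the vector indexed by the main sets, with entry $\lambda-2$ at $F_0$ and entry $q_j$ at $F_{bj}$ for $j\ge1$. All its entries are at least $w$.

Let $\bar{\mathbf Q}$ be the vector of the values $Q_F$ on the main sets, with $Q_{bM}$ and $Q_{b,M+1}$ both replaced by their average, for each $b$. Fast edges do not change $\bar{\mathbf Q}$. An arrival adds the unit vector $\mathbf 1_0$ at $F_0$. A ring of $e_{bj}$ adds one of three fixed vectors, each of norm at most $\sqrt2$:

- $\mathbf a_{bj}$, for step $j$ of type $b$;
- $\mathbf x_{b'}$, for an exit of type $b'$;
- $\mathbf 0$, for idling or a late move.

Put $\mathbf a^*_{bj}=f_j\mathbf a_{bj}+(1-f_j)\mathbf x_{b'}$. Then
$$\mathbf q=\lambda\mathbf 1_0+\sum_{b,j}\mathbf a^*_{bj}.\tag{8}$$
Indeed, the right side equals $\lambda-2$ at $F_0$, and $f_j-f_{j+1}=q_j$ at $F_{bj}$ for $1\le j<M$. It equals $(f_M-g)/2=w$ at $F_{bM}$ and at $F_{b,M+1}$.

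Next, $-\langle\mathbf q,\mathbf a\rangle$ equals $\lambda-2-Mw>w$ for step 1. It equals $w$ for steps $2,\dots,M$ and for exits, and $0$ for the zero vector. Since $f_1=1$, it follows that
$$\langle\mathbf q,\mathbf a^*_{bj}\rangle\le\langle\mathbf q,\mathbf a\rangle\qquad\text{for all }\mathbf a\in\{\mathbf a_{bj},\mathbf x_{b'},\mathbf 0\}.\tag{9}$$

Let $L$ be a large multiple of $k_1k_2$, and put $t_0=L/w$. Define the locked state $\sigma_L$ as follows. Each class of type $b$ has $\lfloor(\lambda-2)t_0/k\rfloor$ packets in $F_0$, and $q_jt_0/k_b$ packets in $F_{bj}$ for $1\le j\le M+1$. There are no late packets. We start the extended process from $\sigma_L$.

#### Part III: The Fast Links

Define
$$Y=\sum_{p\text{ late}}\big(\text{number of nodes missing }p\big)+\sum_b\big(Q_{bM}-Q_{b,M+1}\big)^+.$$
Arrivals do not change $Y$. A ring of a slow edge raises $Y$ by at most $M+1$. Every transmission on a fast edge lowers $Y$ by at least 1.

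We claim that if $Y>0$, then some fast link has a nominee of positive weight. This is clear if $Q_{bM}>Q_{b,M+1}$ for some $b$. Otherwise there is a late packet. Choose one whose holder set $F$ has maximum size, and which is the oldest late packet of its class. The set $F$ splits a side, so some fast link leads from $F$ to a node $x\notin F$. The packet is nominated on that link. Its weight is positive, because $Q_{F\cup\{x\}}=0$ by maximality.

Consequently,
$$\text{drift of }Y\ \le\ 2M(M+1)-C\,\mathbb 1\{Y>0\}.\tag{10}$$
By Lemma 2(b), $Y$ is negligible.

The difference $Q_{bM}-Q_{b,M+1}$ starts at 0. It decreases only through step $M+1$, by 2, and only when it is at least 1. So it is never below $-1$, and
$$|Q_{bM}-Q_{b,M+1}|\le Y+1.\tag{11}$$

#### Part IV: The Totals Follow the Ray

Put $\mathbf u(t)=\bar{\mathbf Q}(t)-(t+t_0)\mathbf q$, so that $\|\mathbf u(0)\|\le k$.

Suppose that $Y=0$. Then there are no late packets, and on $e_{bj}$ the policy takes an option of largest weight among the step, the exit and idling, where idling has weight 0. By (11), the weight of the option with vector $\mathbf a$ is within $1/2$ of $-\langle\bar{\mathbf Q},\mathbf a\rangle$. The chosen vector $\mathbf a$ thus satisfies $\langle\bar{\mathbf Q},\mathbf a-\mathbf a^*_{bj}\rangle\le1$. Together with (9), this gives
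$$\langle\mathbf u,\mathbf a-\mathbf a^*_{bj}\rangle\le1.$$
When $Y>0$, the same inner product is at most $2\sqrt2\,\|\mathbf u\|$.

Let $\Gamma=40M/w$ and $\Phi=(\Gamma^2+\|\mathbf u\|^2)^{1/2}$. As a function of $\mathbf u$, $\Phi$ has gradient $\mathbf u/\Phi$ and Hessian of norm at most $1/\Gamma$. There are $2M$ slow edges, and $\lambda<M$. Using (8),
$$\text{drift of }\Phi\ \le\ \frac{2M}\Gamma+6M\,\mathbb 1\{Y>0\}+\frac{\lambda+4M}{2\Gamma}\ \le\ \frac{5M}\Gamma+6M\,\mathbb 1\{Y>0\}.$$
By (10), the drift of $\Psi=\Phi+6MY/C$ is at most
$$\frac{5M}\Gamma+\frac{12M^2(M+1)}C\le\frac w4.$$

The process $\Psi$ has bounded jumps at a bounded rate, and $\Psi(0)$ is bounded. Lemma 2(a) gives $\|\mathbf u(t)\|\le wt/4+\xi(t)$ with $\xi$ negligible. By (11), every main set $F$ satisfies
$$Q_F(t)\ge\tfrac34w(t+t_0)-\xi'(t),\qquad\xi'\text{ negligible}.\tag{12}$$

#### Part V: Every Class Keeps Its Share

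Let $c$ be a class of type $b$, and let $F\ne F_0$ be a main set of that type. Put $\Delta^c=N_F^c-Q_F/k_b$, so that $\Delta^c(0)=0$.

At a reset of $Y$, there are no late packets. The extended process never consults the individual main counts, and ties are broken uniformly. Hence the conditional law of its future increments is invariant under permutations of the classes of type $b$.

The increments of the $\Delta^c$ up to the next reset therefore have equal conditional means. They also sum to zero over the classes of type $b$. So each $\Delta^c$, sampled at resets, is a martingale.

Its increments, and its movement between resets, are bounded by the number of intervening events. The number of resets by time $t$ is at most the number of events. By both parts of Lemma 2, $\Delta^c$ is negligible. With (12),
$$N_F^c(t)\ge\frac{3w}{4k}(t+t_0)-(\text{a negligible process}).$$

The count $N^c_{F_0}$ starts at no less than $2t_0/k-1$ and increases at rate $\lambda/k\ge4/k$. It decreases only through step 1. All classes of type $b$ are tied on $e_{b1}$, so it decreases at rate at most $1/k_b\le3/k$. By Lemma 2(a),
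$$N^c_{F_0}(t)\ge\frac{t+t_0}k-(\text{a negligible process}).$$

Thus, for large $L$, with probability at least $1/2$ all main counts stay positive forever. On this event the true process started from $\sigma_L$ stays locked forever.

#### Part VI: Reaching $\sigma_L$ from the Empty State

We exhibit a finite sequence of events that leads to $\sigma_L$ under the true policy. For $b=1$, and then for $b=2$, first let the prescribed type-$b$ packets of $F_0$ arrive. Then fill $F_{b1},\dots,F_{b,M+1}$ to their prescribed contents, in this order.

To add a class-$c$ packet to $F_{bj}$, let one class-$c$ packet arrive. Then let edges for steps $1,\dots,j$ ring in turn, with each tie resolved in favor of $c$. If these steps are carried out, the counts in $F_0,\dots,F_{b,j-1}$ return to their previous values.

We check that they are carried out. The sets $F_0,\dots,F_{b,j-1}$ already contain packets of every type-$b$ class. So the type-$b$ nominees on these edges are exactly the intended steps. Their weights are as follows.

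- Step 1 has weight at least $t_0-k-ML$. This exceeds $L$ for large $L$, since $(M+1)w<1$.
- Steps $2,\dots,M$ have weight at least $L+1$.
- Step $M+1$ has positive weight.

The only competing nominees are the exits of type 1 on the edges $e_{2i}$, and they have weight $L$. So every intended step has the largest weight on its edge, and that weight is positive.

This sequence of events has positive probability. By the strong Markov property and Part V, the state is eventually locked forever with positive probability. In that case all but finitely many packets leave $F_0$ through two edges of rate 1, so $\limsup_tD(t)/t\le2$. ∎

### A.3 Proof of Theorem 3

Let $t_0$ be a large integer. With positive probability, the first events are $t_0$ arrivals followed by $2t_0$ rings of $r$. Then $x_1$ and $x_2$ each hold $t_0$ packets, and the other non-source nodes hold none. Restart time from this state.

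The total deficit $\sum_b|P_r\setminus P_{x_b}|$ rises by 2 at rate $\lambda<1$. When positive, it falls by 1 at rate 3. By Lemma 2,
$$\min_b|P_{x_b}(t)|\ge t_0+\lambda t-\xi(t),\qquad\xi\text{ negligible}.\tag{13}$$

Put
$$R=\max_b|P_{y_b}|,\qquad I=|P_{y_1}\cap P_{y_2}|.$$
Let $S_A(t)$ count the rings of $x_1$ and $x_2$, and let $S_B(t)$ count the rings of $y_1$. Their sum $S(t)$ is a Poisson process of rate 3.

#### Part I: The Leaves Force Agreement

At any time, some leaf $a\in A$ has received at most $S_A/M$ packets from $x_1$ and $x_2$. Its other packets came from $z$, so $|P_a|\le|P_z|+S_A/M$.

Just before $x_b$ sends a packet to $y_b$, the node $y_b$ is a most deprived out-neighbor of $x_b$. Since $P_{y_b}\subseteq P_{x_b}$,
$$|P_{x_b}|-|P_{y_b}|\ \ge\ |P_{x_b}\setminus P_a|\ \ge\ |P_{x_b}|-|P_z|-S_A/M.$$
Both $|P_z|$ and $S_A$ are nondecreasing. So at all times $R\le|P_z|+S_A/M+1$.

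Similarly, some leaf $\beta\in B$ holds at most $S_B/M$ packets outside $P_{y_2}$. Just before $y_1$ sends a packet to $z$,
$$|P_{y_1}|-|P_z|\ \ge\ |P_{y_1}\setminus P_\beta|\ \ge\ |P_{y_1}|-I-S_B/M.$$
So at all times $|P_z|\le I+S_B/M+1$. Combining the two bounds,
$$R\le I+S/M+2.\tag{14}$$

#### Part II: Random Choices Prevent Agreement

The quantity $I$ increases exactly when $x_b$ sends $y_b$ a packet already held by $y_{3-b}$. For each transmission into $y_1$ or $y_2$, take the indicator of this event minus its conditional probability. Let $\mathcal M(t)$ be the sum of these terms up to time $t$. It is a martingale with $\mathbb E\mathcal M(t)^2\le2t$.

Let $\tau$ be the first time at which $5R>\min_b|P_{x_b}|$. For transmissions up to and including time $\tau$, the conditional probability is at most $R/(|P_{x_b}|-R)\le1/4$. There are at most $2R(t)$ such transmissions by time $t$. Hence
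$$I(t)\le R(t)/2+\mathcal M(t)\qquad(t\le\tau).$$
Substituting into (14),
$$R(t)\le2S(t)/M+2\mathcal M(t)+4\qquad(t\le\tau).\tag{15}$$

By (13), (15) and Lemma 2(a), there is a negligible process $\xi'$ such that
$$\min_b|P_{x_b}(t)|-5R(t)\ \ge\ t_0+(\lambda-30/M)\,t-\xi'(t)\qquad(t\le\tau).$$
Since $\lambda>30/M$, for large $t_0$ the right side is positive for all $t$ with probability at least $1/2$. On that event $\tau=\infty$, so (15) holds for all $t$.

Finally, $S(t)/t\to3$ and $\mathcal M(t)/t\to0$ almost surely, and $D(t)\le R(t)$. Therefore $\limsup_tD(t)/t\le6/M$ with positive probability. ∎
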